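\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\we}{\mathbf w}
\newcommand{\bw}{\overline{\mathbf w}}
\newcommand{\ee}{\mathbf e}
\newcommand{\av}{\mathbf a}
\newcommand{\bv}{\mathbf b}
\newcommand{\nv}{\mathbf n}
\newcommand{\Av}{\mathbf A}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{A Direct Proof of the Sharp Basic Velocity Estimates for the Plane Steady Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Korobkov and Zhuang estimated the change of the circular mean of a plane steady Navier--Stokes velocity by the $L^2$-norm of the vorticity, up to logarithmic factors. We give a short self-contained proof, based on Kato's inequality with explicit test functions. The earlier basic estimates through the Dirichlet integral are not used; they follow as corollaries. For an annulus, the product of two logarithms improves to their sum. A short construction shows that the logarithm in the estimate for a disk has the optimal order.
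\end{abstract}

\section{Introduction}

Let $\we=(w_1,w_2)$ and $p$ be the velocity and the pressure of a steady viscous flow in a domain $\Omega\subset\R^2$:
\begin{equation}\tag{NS}\label{NS}
\left\{
\begin{aligned}
&-\Delta\we+(\we\cdot\nabla)\we+\nabla p=\mathbf 0,\\
&\nabla\cdot\we=0 .
\end{aligned}
\right.
\end{equation}
Solutions are understood to be smooth in $\Omega$. Write $\omega=\partial_xw_2-\partial_yw_1$ for the vorticity and $\bw(r)$ for the mean of $\we$ over the circle $S_r=\{|z|=r\}$, with $\bw(0)=\we(0)$. For an annulus $\Omega_{r_1,r_2}=\{r_1<|z|<r_2\}$ put
\[
D=\int_{\Omega_{r_1,r_2}}|\nabla\we|^2,\qquad
D_\omega=\int_{\Omega_{r_1,r_2}}\omega^2,\qquad
m=\max_{r_1\le r\le r_2}|\bw(r)|,\qquad
\mu=\frac1{r_1m}.
\]
We assume throughout that $D<\infty$. The letters $C$ and $c$ denote positive universal constants.

For an arbitrary vector field, the best bound for $|\bw(r_2)-\bw(r_1)|$ in terms of $D$ is of order $\sqrt{D\ln(r_2/r_1)}$. Its growth with $r_2/r_1$ is a central obstacle in plane exterior problems; see the survey \cite{KR23}. Gilbarg and Weinberger \cite{GW78} found that for solutions of \eqref{NS} the mean pressure and the direction of $\bw$ obey better estimates. The full vector $\bw$ was controlled much later.

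\begin{thm}[\cite{GKR23,KR23,KR25}]\label{th:old}
If $\we$ solves \eqref{NS} in $\Omega_{r_1,r_2}$, then
\[
|\bw(r_2)-\bw(r_1)|\le C\sqrt{D\ln(2+\mu)} .
\]
If $\we$ solves \eqref{NS} in the disk $B_{r_2}$, the bound holds without $\ln(2+\mu)$.
\end{thm}

The known proof uses local Stokes estimates, pointwise bounds for the pressure, and a weighted estimate of $\nabla\omega$. It then argues by contradiction with the level sets of the Bernoulli pressure $p+\frac12|\we|^2$, following ideas from \cite{A88,KPR21}.

Korobkov and Zhuang \cite{KZ26} combined Theorem~\ref{th:old} with the Cauchy--Pompeiu decomposition of $\we$ and obtained estimates in which the vorticity takes the place of the gradient. We prove these estimates directly from the equations, in the following form. The right-hand sides are read as zero when $D_\omega=0$.

\begin{thm}\label{th:disk}
Let $\we$ solve \eqref{NS} in $B_R$, and let $0\le r_1<r_2\le R$. Then
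\begin{equation}\label{eq:disk}
|\bw(r_2)-\bw(r_1)|\le C\sqrt{D_\omega\ln\Bigl(2+\frac D{D_\omega}\Bigr)} .
\end{equation}
\end{thm}

\begin{thm}\label{th:ann}
Let $\we$ solve \eqref{NS} in $\Omega_{r_1,r_2}$, where $0<r_1<r_2$. Then
\begin{equation}\label{eq:ann}
|\bw(r_2)-\bw(r_1)|\le C\sqrt{D_\omega\Bigl[\ln(2+\mu)+\ln\Bigl(2+\frac D{D_\omega}\Bigr)\Bigr]} .
\end{equation}
\end{thm}

Theorem~\ref{th:disk} is \cite[Theorem~4]{KZ26}. In \cite[Theorem~5]{KZ26} the two logarithms of \eqref{eq:ann} are multiplied. Both are at least $\ln2$, so \eqref{eq:ann} implies that result. Theorem~\ref{th:old} follows as well, because $D_\omega\le2D$ and $s\ln(2+1/s)$ is bounded on $(0,2]$.

It is shown in \cite[Theorem~8]{KZ26} that the logarithm in \eqref{eq:disk} cannot be replaced by a constant. In fact no function of slower growth will do.

\begin{thm}\label{th:sharp}
There is a sequence of solutions to \eqref{NS} in $B_1$ for which, with $r_1=0$ and $r_2=1$,
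\[
\frac D{D_\omega}\to\infty
\qquad\text{and}\qquad
|\bw(1)-\bw(0)|\ge c\sqrt{D_\omega\ln\Bigl(2+\frac D{D_\omega}\Bigr)} .
\]
In particular, $|\bw(1)-\bw(0)|/\|\omega\|_{L^2(B_1)}\to\infty$.
\end{thm}

Here is the idea behind Theorems~\ref{th:disk} and \ref{th:ann}. The positive and negative parts $\omega^\pm$ are subsolutions of the vorticity equation. Testing them against a nonnegative function which \emph{decreases along the flow} gives a weighted $L^1$ bound for $\omega$. For a flow close to $\ee_1=(1,0)$ the model is $1-\cos\theta$, whose $x$-derivative is $-\sin^2\theta/r$. This has the same homogeneity as the kernel that expresses $\bw(r_2)-\bw(r_1)$ through $\omega$. Adding a multiple of $\sin2\theta$ and a radial function produces that kernel, and the errors are handled by the Cauchy--Schwarz inequality. No estimate of $p$, of $\nabla\omega$ or of $\sup|\we|$ is needed, and no level sets appear.

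Several ingredients are borrowed. The subsolution property is Kato's inequality \cite{K72}. The identity in Lemma~\ref{lem:test}(b) underlies the direction estimate of \cite{GW78}. Lemma~\ref{lem:trim} is an energy decay argument of Saint-Venant type, as in \cite{T65}. The reduction to radii where $|\bw|$ is comparable to $m$ and the splitting at $r=1/m$ come from \cite{GKR23,KR25}, and the removal of two end annuli determined by $D/D_\omega$ comes from \cite{KZ26}. The new step is the test function argument of Proposition~\ref{pr:main}.

Section~\ref{sec:prel} contains the elementary tools. Theorems~\ref{th:disk} and \ref{th:ann} are proved in Section~\ref{sec:main}. Theorem~\ref{th:sharp} is proved in Section~\ref{sec:ex}, independently of them.

\section{Preliminaries}\label{sec:prel}

We use polar coordinates $(r,\theta)$ with unit vectors $\ee_r$ and $\ee_\theta=\ee_r^\perp$, where $(x,y)^\perp=(-y,x)$. Integrals without a differential are taken with respect to area. The symbols $D(\rho_1,\rho_2)$ and $D_\omega(\rho_1,\rho_2)$ stand for the integrals of $|\nabla\we|^2$ and $\omega^2$ over $\Omega_{\rho_1,\rho_2}$.

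A divergence-free field satisfies $\partial_r\we=\omega\,\ee_\theta+r^{-1}(\partial_\theta\we)^\perp$. Averaging over $S_r$ gives the classical formula
\begin{equation}\label{eq:der}
\bw'(r)=\frac1{2\pi}\int_0^{2\pi}\omega\,\ee_\theta\,d\theta .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:log}
|\bw(\rho_2)-\bw(\rho_1)|\le\frac1{2\pi}\int_{\Omega_{\rho_1,\rho_2}}\frac{|\omega|}r
\le\sqrt{D_\omega(\rho_1,\rho_2)\ln\frac{\rho_2}{\rho_1}} .
\end{equation}
From \eqref{eq:der} and from Wirtinger's inequality on circles we also have
\begin{equation}\label{eq:wirt}
\int_{\rho_1}^{\rho_2}|\bw'|^2\,r\,dr\le D_\omega(\rho_1,\rho_2),\qquad
\int_{\Omega_{\rho_1,\rho_2}}\frac{|\we-\bw(r)|^2}{r^2}\le D(\rho_1,\rho_2).
\end{equation}

Away from the boundary circles, the vorticity controls the whole gradient.

\begin{lemma}\label{lem:trim}
Let $\we$ be smooth and divergence-free in $\overline{\Omega}_{r_1,r_2}$, where $r_1>0$. Then
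\[
D(\lambda r_1,r_2/\lambda)\le D_\omega+\frac D\lambda\qquad\text{for }1\le\lambda<\sqrt{r_2/r_1}.
\]
\end{lemma}

\begin{proof}
Let $E(\lambda)$ be the left-hand side. We have $|\nabla\we|^2=\omega^2-2\det\nabla\we$. By Green's formula, the integral of $2\det\nabla\we$ over an annulus is the difference of the values of $\int_0^{2\pi}\we^\perp\cdot\partial_\theta\we\,d\theta$ on its boundary circles. Subtracting $\bw$ from the first factor and using Wirtinger's inequality, we get
\[
\biggl|\int_0^{2\pi}\we^\perp\cdot\partial_\theta\we\,d\theta\biggr|
\le\int_0^{2\pi}|\partial_\theta\we|^2\,d\theta\le r\int_{S_r}|\nabla\we|^2\,ds .
\]
The values of the last expression at $r=\lambda r_1$ and $r=r_2/\lambda$ add up to $-\lambda E'(\lambda)$. Hence $(\lambda E)'\le D_\omega$. Integrate from $1$ to $\lambda$ and use $E(1)=D$.
\end{proof}

The Navier--Stokes system enters Section~\ref{sec:main} only through the next lemma. Put
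\[
\LL\phi=\Delta\phi+\we\cdot\nabla\phi,\qquad\omega^\pm=\max(\pm\omega,0).
\]

\begin{lemma}\label{lem:test}
Let $\we$ solve \eqref{NS} in $\Omega$.
\begin{itemize}
\item[\rm(a)] If $\phi\in C^{1,1}$ is nonnegative and has compact support in $\Omega$, then $\int_\Omega\omega^\pm\LL\phi\ge0$.
\item[\rm(b)] If $\phi$ is smooth and radial, and $\nabla\phi$ has compact support in $\Omega$, then $\int_\Omega\omega\,\LL\phi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\Delta\we=(\nabla\omega)^\perp$ and $(\we\cdot\nabla)\we=\frac12\nabla|\we|^2+\omega\we^\perp$, the momentum equation reads
\begin{equation}\label{eq:lamb}
\nabla\bigl(p+\tfrac12|\we|^2\bigr)=(\nabla\omega-\omega\we)^\perp .
\end{equation}

(a) The curl of \eqref{eq:lamb} is $\Delta\omega=\we\cdot\nabla\omega$. For a smooth convex function $F$ it follows that
\[
\Delta F(\omega)-\we\cdot\nabla F(\omega)=F''(\omega)|\nabla\omega|^2\ge0 .
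\]
Multiplying by $\phi$ and integrating by parts gives $\int F(\omega)\LL\phi\ge0$. Now let $F(s)$ tend uniformly to $\max(\pm s,0)$.

(b) The tangential component of a gradient has zero integral over a circle. So \eqref{eq:lamb} gives $\int_{S_r}(\nabla\omega-\omega\we)\cdot\ee_r\,ds=0$ whenever $S_r\subset\Omega$. Therefore $\int(\nabla\omega-\omega\we)\cdot\nabla\phi=0$, and one integration by parts gives the claim.
\end{proof}

\section{Control of the mean velocity by $\omega$}\label{sec:main}

We first treat a normalized situation, in which no logarithm appears.

\begin{prop}\label{pr:main}
Let $\we$ solve \eqref{NS} in a neighborhood of $\overline\Omega_{\rho_1,\rho_2}$, where $\rho_1>0$, and let
\begin{equation}\label{eq:hyp}
D(\rho_1,\rho_2)\le2,\qquad|\bw(r)-\ee_1|\le\tfrac12\quad\text{for }\rho_1\le r\le\rho_2 .
\end{equation}
Suppose that either
\begin{itemize}
\item[\rm(i)] $\rho_1\ge1$, or
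\item[\rm(ii)] $\rho_2\le1$ and $\we$ solves \eqref{NS} in a neighborhood of $\overline B_{\rho_2}$.
\end{itemize}
Then $|\bw(\rho_2)-\bw(\rho_1)|\le C\sqrt{D_\omega(\rho_1,\rho_2)}$.
\end{prop}

\begin{proof}
Write $G=\Omega_{\rho_1,\rho_2}$ and $\delta=\|\omega\|_{L^2(G)}$, so that $\delta\le2$.

\medskip
{\sc Case (i).} Put $t=\ln r$ and $t_j=\ln\rho_j$, and denote $t$-derivatives by dots. By \eqref{eq:log} we may assume $t_2-t_1>2$. Choose $\chi\in C_0^\infty(t_1,t_2)$ with $0\le\chi\le1$, $\chi=1$ on $[t_1+1,t_2-1]$, and $|\dot\chi|+|\ddot\chi|\le C$.

Let $\av(t)=\bw(e^t)$, continued by constants outside $[t_1,t_2]$. Let $\bv(t)$ be its convolution with a fixed smooth probability density supported in $[-1,1]$. By \eqref{eq:hyp} and \eqref{eq:wirt},
\[
\tfrac12\le|\bv|\le\tfrac32,\qquad|\dot\bv|+|\ddot\bv|\le C,\qquad
\|\bv-\av\|_{L^2(\R)}+\|\dot\bv\|_{L^2(\R)}\le2\|\dot\av\|_{L^2(\R)}\le2\delta .
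\]
All errors below will be bounded by a multiple of
\[
h=\frac1r+|\we-\bv|+|\dot\bv|+|\dot\chi| .
\]
Since $\rho_1\ge1$, the preceding bounds and \eqref{eq:wirt} give
\begin{equation}\label{eq:h}
\int_G\frac{h^2}{r^2}=\int_{t_1}^{t_2}\!\!\int_0^{2\pi}h^2\,d\theta\,dt\le C .
\end{equation}

Fix a unit vector $\nv$ and write $\nv=\alpha(t)\bv+\beta(t)\bv^\perp$; then $|\alpha|\le1/|\bv|\le2$. The polar components $\xi=\bv\cdot\ee_r$ and $\eta=\bv\cdot\ee_\theta$ satisfy
\[
\nv\cdot\ee_\theta=\alpha\eta+\beta\xi,\qquad
\partial_\theta\xi=\eta,\qquad
\partial_\theta(\xi\eta)=\eta^2-\xi^2=2\eta^2-|\bv|^2 .
\]
Our test functions are
\[
\phi_\pm=\chi\Bigl(16-8\xi\pm\frac{\alpha\,\xi\eta}{|\bv|^2}\Bigr),\qquad
\phi_0=-\int_{t_1}^t\chi\beta\,d\tau .
\]
The functions $\phi_\pm$ are nonnegative, because $8|\xi|\le12$ and $|\alpha\xi\eta|\le|\bv|^2$. The expression in parentheses depends on $t$ only through $\bv$, so $|\partial_t\phi_\pm|\le C(|\dot\chi|+|\dot\bv|)\le Ch$. Moreover, $2|\alpha\eta|\le2\le8|\bv|^2$, and therefore
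\begin{equation}\label{eq:key}
\eta\,\partial_\theta\phi_\pm
=\chi\Bigl(-8\eta^2\pm\frac{2\alpha\eta^3}{|\bv|^2}\mp\alpha\eta\Bigr)\le\mp\chi\alpha\eta .
\end{equation}

Each of the three functions has first and second derivatives in $(t,\theta)$ bounded by $C$. So for each of them
\begin{align*}
r\LL\phi&=\frac1r\bigl(\partial_t^2\phi+\partial_\theta^2\phi\bigr)+(\we\cdot\ee_r)\,\partial_t\phi+(\we\cdot\ee_\theta)\,\partial_\theta\phi\\
&=\xi\,\partial_t\phi+\eta\,\partial_\theta\phi+O(h).
\end{align*}
Together with \eqref{eq:key} this yields
\[
r\LL\phi_\pm\le\mp\chi\alpha\eta+Ch,\qquad|r\LL\phi_0+\chi\beta\xi|\le Ch .
\]
Now apply Lemma~\ref{lem:test} to the three functions and add the results:
\[
0\le\int_G\bigl(\omega^+\LL\phi_++\omega^-\LL\phi_-+\omega\,\LL\phi_0\bigr)
\le-\int_G\frac{\chi\,\omega\,(\alpha\eta+\beta\xi)}r+C\int_G\frac{|\omega|h}r .
\]
By \eqref{eq:h} and the Cauchy--Schwarz inequality, this means
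\[
\int_G\frac{\chi\,\omega\;\nv\cdot\ee_\theta}r\le C\delta .
\]
The function $1-\chi$ is supported in two annuli with ratio of radii $e$. By the second inequality in \eqref{eq:log}, removing $\chi$ changes the integral by at most $C\delta$. In view of \eqref{eq:der}, we obtain $\nv\cdot(\bw(\rho_2)-\bw(\rho_1))\le C\delta$ for every unit vector $\nv$, as required.

\medskip
{\sc Case (ii).} Let $\phi$ be the radial $C^{1,1}$ function which is constant in $B_{\rho_1}$, vanishes outside $B_{\rho_2}$, and satisfies
\[
\partial_r\phi=-\frac{(r-\rho_1)(\rho_2-r)}{r\rho_2}\qquad\text{in }G .
\]
Then $\phi\ge0$ and $\LL\phi=0$ outside $\overline G$. In $G$ we have
\[
|\nabla\phi|\le1,\qquad\Delta\phi=\frac{2r-\rho_1-\rho_2}{r\rho_2}\le\frac2{\rho_2}-\frac1r .
\]
Lemma~\ref{lem:test}(a) gives $\int_G|\omega|\LL\phi\ge0$, and hence
\[
\int_G\frac{|\omega|}r\le\int_G|\omega|\Bigl(\frac2{\rho_2}+|\we|\Bigr)
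\le\delta\bigl(2\sqrt\pi+\|\we\|_{L^2(G)}\bigr).
\]
Since $r\le1$ in $G$, we have $|\we|\le\frac32+|\we-\bw|/r$, so $\|\we\|_{L^2(G)}\le C$ by \eqref{eq:wirt}. The first inequality in \eqref{eq:log} completes the proof.
\end{proof}

\begin{proof}[\sc Proof of Theorems~\ref{th:disk} and \ref{th:ann}]
Shrinking the annulus slightly and passing to the limit afterwards, we may assume that $r_1>0$ and that $\we$ is a solution near $\overline B_{r_2}$, respectively near $\overline\Omega_{r_1,r_2}$. If $D_\omega=0$ or $m=0$, the left-hand sides vanish, so assume that both are positive.

The rescaling $\we\mapsto m^{-1}\we(z/m)$ preserves \eqref{NS}, $\mu$ and $D/D_\omega$, and it divides both sides of \eqref{eq:disk} and \eqref{eq:ann} by $m$. After this rescaling and a rotation,
\[
m=1,\qquad\mu=1/r_1,\qquad\bw(r_0)=\ee_1\ \text{ for some }r_0\in[r_1,r_2].
\]
The left-hand sides are now at most $2$, so we may also assume $D_\omega\le1$.

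Let $J\subset[r_1,r_2]$ be the largest interval containing $r_0$ on which $|\bw-\ee_1|\le\frac12$. Either $J=[r_1,r_2]$, or the oscillation of $\bw$ on $J$ is at least $\frac12$. In both cases
\[
|\bw(r_2)-\bw(r_1)|\le4\osc_J\bw .
\]
Put $\lambda=2+D/D_\omega$ and $I=J\cap\{\lambda r_1\le r\le r_2/\lambda\}$. By Lemma~\ref{lem:trim}, every nondegenerate interval $[\rho_1,\rho_2]\subset I$ has $D(\rho_1,\rho_2)\le2D_\omega\le2$, and so satisfies \eqref{eq:hyp}. The interval $J$ is the union of the following four closed intervals, some of which may be empty.
\begin{itemize}
\item On $J\cap[r_1,\lambda r_1]$ and on $J\cap[r_2/\lambda,r_2]$, the oscillation of $\bw$ is at most $\sqrt{D_\omega\ln\lambda}$ by \eqref{eq:log}.
\item On $I\cap[1,\infty)$ it is at most $C\sqrt{D_\omega}$ by Proposition~\ref{pr:main}(i).
\item On $I\cap(0,1]$ it is at most $\sqrt{D_\omega\ln(2+\mu)}$ by \eqref{eq:log}. For a solution in the disk, it is at most $C\sqrt{D_\omega}$ by Proposition~\ref{pr:main}(ii).
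\end{itemize}
Adding these bounds gives \eqref{eq:disk} and \eqref{eq:ann}.
\end{proof}

\section{An example showing that the logarithm is optimal}\label{sec:ex}

As in \cite{KZ26}, we perturb a strong potential flow by a small vorticity which is almost constant along its streamlines, and we use that the energy estimate does not depend on the strength of the flow. In \cite{KZ26} the use of such streamline profiles is credited to X.~Ren. We replace the stream function $xy$ by a cubic one, which produces the full logarithm. A barrier and a contraction take the place of the compactness and Leray--Schauder arguments.

\begin{proof}[\sc Proof of Theorem~\ref{th:sharp}]
Below $k$ is a large integer, all norms are taken over $B_1$, and $X\sim Y$ means $cY\le X\le CY$. Write $z^3=P+i\psi$ and $\Av=\nabla P$. The field $\Av$ has zero divergence and zero curl, $\Av\cdot\nabla\psi=0$, and $|\Av|=|\nabla\psi|$.

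\medskip
{\sc Step 1: the profile.} Fix $f\in C^\infty(\R)$ with $f=0$ for $s\le1$, $0\le f\le s^{-1/3}$ for $s\ge1$, and $f=s^{-1/3}$ for $s\ge2$. Put $g=kf(k^3\psi)$ in the sector $0<\theta<\pi/3$, and $g=0$ elsewhere. Then $g$ is smooth, and
\[
0\le g\le k,\qquad\Av\cdot\nabla g=0,\qquad|\Delta g|\le Ck^7|\Av|^2\le k^8|\Av|^2 .
\]
The function $g$ vanishes for $r\le1/k$, and $g\le r^{-1}(\sin3\theta)^{-1/3}$ in the sector. Also $g\ge1/r$ when $r\ge2/k$ and $\pi/18\le\theta\le5\pi/18$. Since $(\sin3\theta)^{-2/3}$ is integrable and $\cos\theta\ge\frac12$ in the sector,
\begin{equation}\label{eq:g}
\int_{B_1}g^2\sim\ln k,\qquad\int_{B_1}\frac{g\cos\theta}r\ge c\ln k .
\end{equation}

\medskip
{\sc Step 2: the linear problem.} Let $L=-\Delta+k^8\Av\cdot\nabla$, and let $\zeta$ solve $L\zeta=0$ in $B_1$ with $\zeta=g$ on $S_1$. Then
\[
|L(\zeta-g)|=|\Delta g|\le k^8|\Av|^2=L(1+P).
\]
As $0\le1+P\le2$ in $\overline B_1$, the maximum principle gives $|\zeta-g|\le2$.

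\medskip
{\sc Step 3: the nonlinear problem.} For $u\in L^4(B_1)$ consider the Biot--Savart field
\[
Ku(z)=\frac1{2\pi}\int_{B_1}\frac{(z-z')^\perp}{|z-z'|^2}\,u(z')\,dz' .
\]
It is continuous and divergence-free, its curl in $B_1$ is $u$, and $\|Ku\|_\infty\le C\|u\|_4$, $\|\nabla Ku\|_2\le\|u\|_2$. For $u,v\in L^4(B_1)$ let $Q(u,v)\in H^1_0(B_1)$ solve $LQ=-\nabla\cdot(v\,Ku)$. The drift term of $L$ is skew-symmetric on $H^1_0(B_1)$. So $Q$ is well defined by the Lax--Milgram lemma, and, uniformly in $k$,
\[
\|Q(u,v)\|_4\le C\|\nabla Q(u,v)\|_2\le C\|v\,Ku\|_2\le C\|u\|_4\|v\|_4 .
\]
Since $\|\zeta\|_4\le Ck$, the map $u\mapsto\zeta+k^{-3}Q(u,u)$ is a contraction of the ball $\|u-\zeta\|_4\le1$ into itself for large $k$. Let $u$ be its fixed point, and put
\[
\omega=k^{-3}u,\qquad\we=k^8\Av+K\omega .
\]
Then $\we$ is divergence-free, its curl is $\omega\in H^1(B_1)$, and $\Delta\omega=\nabla\cdot(\omega\we)$. By interior elliptic regularity, $\we$ is smooth in $B_1$. The field $\Delta\we-(\we\cdot\nabla)\we$ has zero curl in the disk, so it is a gradient and $\we$ solves \eqref{NS}.

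\medskip
{\sc Step 4: conclusion.} We have $\|u-g\|_4\le C$ and $1/r\in L^{4/3}(B_1)$. Hence \eqref{eq:g} and the second component of \eqref{eq:der} give
\[
D_\omega\sim k^{-6}\ln k,\qquad
|\bw(1)-\bw(0)|\ge\frac1{2\pi}\int_{B_1}\frac{\omega\cos\theta}r\ge c\,k^{-3}\ln k .
\]
Finally, $D\sim k^{16}$. Thus $\ln(2+D/D_\omega)\sim\ln k$, and the theorem follows.
\end{proof}

\begin{rem}
In the last proof of Section~\ref{sec:main} one may equally take $\lambda=2+D$, since Lemma~\ref{lem:trim} then gives $D(\rho_1,\rho_2)\le D_\omega+1\le2$. After undoing the rescaling, this shows that \eqref{eq:disk} and \eqref{eq:ann} also hold with $D/m^2$ in place of $D/D_\omega$. In particular, a solution in a disk satisfies $|\bw(r_2)-\bw(r_1)|\le C\sqrt{D_\omega}$ whenever $D\le m^2$.
\end{rem}

\begin{thebibliography}{9}

\bibitem{A88} C.~J.~Amick, On Leray's problem of steady Navier--Stokes flow past a body in the plane, \emph{Acta Math.} \textbf{161} (1988), 71--130.

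\bibitem{GW78} D.~Gilbarg and H.~F.~Weinberger, Asymptotic properties of steady plane solutions of the Navier--Stokes equations with bounded Dirichlet integral, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) \textbf{5} (1978), 381--404.

\bibitem{GKR23} J.~Guillod, M.~Korobkov and X.~Ren, Existence and uniqueness for plane stationary Navier--Stokes flows with compactly supported force, \emph{Comm. Math. Phys.} \textbf{397} (2023), 729--762.

\bibitem{K72} T.~Kato, Schr\"odinger operators with singular potentials, \emph{Israel J. Math.} \textbf{13} (1972), 135--148.

\bibitem{KPR21} M.~Korobkov, K.~Pileckas and R.~Russo, Leray's plane steady state solutions are nontrivial, \emph{Adv. Math.} \textbf{376} (2021), 107451.

\bibitem{KR23} M.~Korobkov and X.~Ren, Stationary solutions to the Navier--Stokes system in an exterior plane domain: 90 years of search, mysteries and insights, \emph{J. Math. Fluid Mech.} \textbf{25} (2023), article 55.

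\bibitem{KR25} M.~Korobkov and X.~Ren, On basic velocity estimates for the plane steady-state Navier--Stokes system and its applications, \emph{J. Math. Fluid Mech.} \textbf{27} (2025), article 37.

\bibitem{KZ26} M.~Korobkov and Z.~Zhuang, Sharp basic velocity estimates for the plane steady Navier--Stokes equations through vorticity, arXiv:2609.30844 (2026).

\bibitem{T65} R.~A.~Toupin, Saint-Venant's principle, \emph{Arch. Rational Mech. Anal.} \textbf{18} (1965), 83--96.

\end{thebibliography}
\end{document}
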